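\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\var}{var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\inv}{^{-1}}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\Gam}{\Gamma}
\newcommand{\dbA}{\mathbb{A}}
\newcommand{\dbF}{\mathbb{F}}
\newcommand{\dbZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
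\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\grh}{\mathfrak{h}}
\newcommand{\hatt}{\mathbin{\hat\otimes}}

\begin{document}

\title[Commutator subgroups of Galois groups]{On the commutator subgroup of maximal pro-$p$ Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field containing a primitive $p$th root of unity, and let $N$ be the Galois group of its maximal $p$-extension over the field generated by all $p$-power radicals of $F$. Bogomolov and Positselski conjectured that $N$ is a free pro-$p$ group. We prove the version of this conjecture for abstract groups in positive characteristic. There $N$ always has a central filtration with free graded restricted Lie algebra, and for countable $F$ it is abstractly isomorphic to a free pro-$p$ group.
\end{abstract}

\maketitle

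\section{Introduction}

Let $p$ be a prime number and $F$ a field containing a primitive $p$th root of unity. Write $F(p)$ for the maximal $p$-extension of $F$, and put
\[
G=\Gal(F(p)/F),\qquad M=F\bigl(\sqrt[p^\infty]{F^\times}\bigr),\qquad N=\Gal(F(p)/M).
\]
When $F$ contains all $p$-power roots of unity, $N$ is the closed commutator subgroup of $G$. The \textbf{Bogomolov--Positselski conjecture} (\cite{Bog}, \cite[Conj.\ 1.2]{Pos}) predicts that $N$ is a free pro-$p$ group.

A \textbf{$p$-filtration} of a group $\Gam$ is a chain $\Gam=\Gam_1\geq\Gam_2\geq\cdots$ with $[\Gam_i,\Gam_j]\leq\Gam_{i+j}$ and $\Gam_i^p\leq\Gam_{ip}$. The direct sum $\gr\Gam=\bigoplus_d\Gam_d/\Gam_{d+1}$ is then a restricted Lie algebra over $\dbF_p$.

\begin{mainthm}
Suppose that $F$ has positive characteristic.
\begin{enumerate}
\item[(a)] There is a $p$-filtration of $N$ by closed subgroups, with trivial intersection, such that $\gr N$ is a free restricted Lie algebra.
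\item[(b)] As an abstract group, $N$ is the completion of a free group with respect to a weighted Zassenhaus filtration.
\item[(c)] If $F^\times/(F^\times)^p$ is countable, then $N$ is isomorphic, as an abstract group, to a free pro-$p$ group.
\end{enumerate}
\end{mainthm}

Part (c) applies, for instance, to the function field of any variety over $\bar\dbF_\ell$, $\ell\neq p$, whatever its dimension. The same conclusions hold in characteristic $0$ if, for some prime $\ell\neq p$, all polynomials $X^\ell-a$ with $a\in F$ split over $F$. With no hypothesis on $F$, we show that $\gr N$ embeds in a free restricted Lie algebra over an extension field of $\dbF_p$ (Theorem \ref{all fields}).

We do not prove the conjecture itself. In (a), freeness refers to $\gr N$ without its topology, and the isomorphism in (c) need not be continuous. Remark \ref{gap} explains what is missing.

The conjecture belongs to the problem of deciding which profinite groups are absolute Galois groups. Efrat and Min\'a\v c \cite{EM} showed that the quotient of such a group by the third term of its descending $p$-central sequence is governed by a short list of finite groups. This describes the relations at the first level where they appear. The conjecture concerns all deeper levels, and asserts that no relation survives in $N$; see \cite{BT} for its place in birational anabelian geometry. Positselski proved it for local and global fields \cite{Pos}. Quadrelli and Weigel proved it for groups of elementary type \cite{QW}, assuming $\sqrt{-1}\in F$ when $p=2$; see also \cite{Feu}. By Pstr\k{a}gowski's recent proof of the Elementary Type Conjecture \cite{Pst}, this covers the case where $G$ is finitely generated. The groups $G$ of function fields are not finitely generated, and these results do not determine $N$ for them.

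Our method is to let $N$ act on sheaves on the multiplicative group whose singularities lie in $F^\times$. Three facts are used:
\begin{enumerate}
\item[(i)] an element of $N$ moves the Mellin transforms of such sheaves at a strictly lower order than it moves the sheaves themselves;
\item[(ii)] the leading term of this action is a primitive element for the coproduct given by convolution;
\item[(iii)] pullback by $x\mapsto x^\ell$ acts on the Mellin parameter by an automorphism of infinite order.
\end{enumerate}
Fact (i) comes from the translations of the affine line. Together with (ii) it places $\gr N$ in a free Lie algebra over a large field. Fact (iii) shows that enlarging the field has created no linear relations.

Several ideas are borrowed. The Galois action on pro-$p$ covers of the punctured line was studied by Anderson and Ihara \cite{AI}, and the Mellin transform of perverse sheaves by Gabber and Loeser \cite{GL}. That convolution produces the harmonic coproduct is an idea of Deligne and Terasoma; see \cite{EF}, \cite{Mar}. The motivic analog of the conjecture is Goncharov's freeness conjecture \cite{Gon}. Steps (i) and (iii) were suggested by the work of Charlton, Gangl, Radchenko and Rudenko \cite{CGRR}, who use distribution relations to prove the surjectivity part of Goncharov's depth conjecture over quadratically closed fields.

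The plan is as follows. The algebraic tools are in \S2. In \S3 we show by Smith theory that $N$ acts faithfully on paths between rational points of the line. The filtration is defined in \S4, and \S5 interprets its leading terms by Mellin transforms. Facts (ii) and (iii) are the subject of \S6 and \S7. The theorems are deduced in \S8.

\section{Algebraic preliminaries}

We write $k=\dbF_p$. Lie algebras are graded by the positive integers and carry no topology. A free one is understood to be free on a homogeneous set. The restricted enveloping algebra of $\grh$ is $u(\grh)$.

\subsection*{A)\ Free Lie algebras}
Let $L$ be a field of characteristic $p$.

\begin{lem}\label{Tor criterion}
A restricted Lie algebra $\grh$ over $L$ with $\Tor_2^{u(\grh)}(L,L)=0$ is free.
\end{lem}
\begin{proof}
Choose a homogeneous subset $B\subseteq\grh$ giving a basis of $u(\grh)_+/u(\grh)_+^2$. The hypothesis says that $u(\grh)$ is the free associative algebra on $B$. Hence the restricted subalgebra $\grh'$ generated by $B$ is free, and $u(\grh')=u(\grh)$. By the Poincar\'e--Birkhoff--Witt theorem, $\grh'=\grh$.
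\end{proof}

Let $Y$ be an alphabet whose letters have positive integral degrees. Let $\calW_d$ be the space of all formal, possibly infinite, $L$-linear combinations of words of degree $d$. It is linearly compact in the product topology, and $\calW=\bigoplus_{d\geq0}\calW_d$ is an algebra. Define $\calW\hatt\calW$ in the same way from pairs of words. By a \textbf{coproduct} we mean a graded algebra homomorphism $\Delta\colon\calW\to\calW\hatt\calW$, continuous in each degree, such that
\[
\Delta x-x\otimes1-1\otimes x\in\calW_+\hatt\calW_+\qquad(x\in\calW_+).
\]
We call $x$ \textbf{primitive} if this difference is $0$. The next proof adapts an argument of Milnor and Moore \cite{MM}.

\begin{lem}\label{primitives}
If $\grh\subseteq\calW_+$ is a graded restricted Lie subalgebra consisting of primitive elements, then $\Tor_2^{u(\grh)}(L,L)=0$.
\end{lem}
\begin{proof}
As $\Tor$ commutes with direct limits, we may take $\grh$ finitely generated. Then $U=u(\grh)$ is finite-dimensional in each degree. The map $U\to\calW$ respects coproducts. A homogeneous element of least degree in its kernel is therefore primitive in $U$, so lies in $\grh$. Thus $U\subseteq\calW$.

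We claim that $\calW$ is a free left $U$-module. Choose homogeneous $x_j$ giving a basis of $\calW/U_+\calW$. They generate $\calW$ over $U$. Suppose that $\sum_{j=1}^nr_jx_j=0$ with all $r_j\in U$ nonzero, and with $x_1$ of the largest degree $d$. The space $(U_+\calW)_d$ is a finite sum of continuous images of linearly compact spaces, so it is closed. Hence there is a continuous linear form $\xi$ on $\calW_d$ which kills it, kills those of $x_2,\ldots,x_n$ which have degree $d$, and satisfies $\xi(x_1)=1$. Extend $\xi$ by $0$ in the other degrees. Then
\[
0=(1\otimes\xi)\Delta\Bigl(\sum_jr_jx_j\Bigr)=\sum_jr_j\cdot(1\otimes\xi)\Delta x_j=r_1,
\]
a contradiction.

So $\calW\cong U\otimes E$ for a graded space $E$. Sorting words by their last letter identifies $\calW_+$ with the graded product $\prod_{y\in Y}\calW y$. Since each $U_i$ is finite-dimensional, this is $U\otimes\prod_yEy$, which is again free. Thus $0\to\calW_+\to\calW\to L\to0$ is a free resolution over $U$.
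\end{proof}

\subsection*{B)\ From Lie algebras to groups}
Let $B=\bigsqcup_{d\geq1}B_d$ be a graded set and $\Gam$ the free group on $B$. Give a commutator in elements of $B$ the sum of their degrees as its weight. The \textbf{weighted Zassenhaus filtration} is the smallest $p$-filtration with $B_d\subseteq\Gam_d$. The group $\Gam_d$ is generated by the powers $c^{p^j}$, where $c$ is a commutator of weight at least $d/p^j$ (see \cite{Laz}). In particular, $B$ generates $\gr\Gam$. If all degrees are taken to be $1$, one gets the usual Zassenhaus filtration $\Gam_{(n)}$.

\begin{prop}\label{groups}
Let $S$ be a pro-$p$ group with a $p$-filtration by closed subgroups $S_d$, such that $\bigcap_dS_d=1$ and $\gr S$ is free on $B$. Then:
\begin{enumerate}
\item[(a)] $S\cong\varprojlim\Gam/\Gam_d$ as an abstract group.
\item[(b)] If every $\gr_dS$ is finite, then $S$ is a free pro-$p$ group.
\item[(c)] If $S$ is countably based, then it is abstractly isomorphic to a free pro-$p$ group.
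\end{enumerate}
\end{prop}
\begin{proof}
(a)\quad Lifting $B$ to $S$ gives a filtered homomorphism $\Gam\to S$. The map $\gr\Gam\to\gr S$ is bijective, since $B$ generates the source and freely generates the target. Hence $\Gam/\Gam_d\cong S/S_d$. By compactness, $S=\varprojlim S/S_d$.

\medskip
(b)\quad Let $\Gam[n]$ be the normal subgroup generated by $\Gam_{(n)}$ and $\bigcup_{d\geq n}B_d$. Then $\Gam_{n^2}\leq\Gam[n]\leq\Gam_n$, so
\begin{equation}\label{cofinal}
S\cong\varprojlim\Gam/\Gam[n].
\end{equation}
Under the hypothesis of (b) the $S_d$ are open and the $B_d$ are finite. So (\ref{cofinal}) is a topological isomorphism with the free pro-$p$ group on $B$.

\medskip
(c)\quad By (b) we may assume that some $\gr_aS$ is infinite. For the least such $a$, the set $B_a$ is infinite. Each $\gr_dS$ is compact and metrizable, so $|B_d|\leq2^{\aleph_0}$. We claim that equality holds for $d=na$, $n\geq2$.

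Let $D_r\subseteq\gr_dS$ be the compact set of all sums
\[
x^{[p]}+\sum_{b=1}^{d-1}\sum_{i=1}^r[y_{bi},z_{bi}],\qquad
x\in\gr_{d/p}S,\ y_{bi}\in\gr_bS,\ z_{bi}\in\gr_{d-b}S,
\]
where $x=0$ if $p\nmid d$. Then $D=\bigcup_rD_r$ is the subspace of decomposable elements, and $B_d$ is a basis of $(\gr_dS)/D$.

Suppose that some $D_r$ has an interior point. Then finitely many translates of $D_r$ cover $\gr_dS$. Map $\gr S$ onto the free restricted Lie algebra on $m$ elements of $B_a$ by killing the rest of $B$. The image of $D_r$ has at most $p^{Cm^{n-1}}$ elements, with $C$ independent of $m$. But by Witt's formula the image of $\gr_dS$ has dimension asymptotic to $m^n/n$. This is absurd for large $m$. So $D$ is meager, and by Mycielski's theorem \cite[Th.\ 19.1]{Kec} it has $2^{\aleph_0}$ cosets. This proves the claim.

We can therefore group consecutive degrees so as to cut $B$ into a sequence of blocks, each of cardinality $2^{\aleph_0}$. By (\ref{cofinal}), a bijection between two such graded sets which matches the blocks induces an isomorphism of the completions. So all groups $S$ as in (c) with an infinite graded piece are abstractly isomorphic.

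One of them is the free pro-$p$ group of countably infinite rank with its Zassenhaus filtration. Indeed, the Magnus expansion embeds its graded Lie algebra in the primitive elements of an algebra $\calW$ over $k$ with primitive letters. So Lemmas \ref{primitives} and \ref{Tor criterion} apply.
\end{proof}

\section{The Galois action on paths}

If $F$ is finite, then $N=1$. From now on we assume that $F$ is infinite. Fix an algebraic closure $\bar F$. Cohomology and covers of varieties are taken over $\bar F$. We write $\pi(X,x)$ for the maximal pro-$p$ quotient of the geometric fundamental group. A \textbf{path} is an isomorphism between fiber functors on the covers with $p$-group monodromy. Paths are composed from right to left. Call $X$ \textbf{aspherical} if its universal pro-$p$ cover $\tilde X$ satisfies $H^i(\tilde X,k)=0$ for $i>0$.

\begin{lem}\label{fibration}
Let $Y$ be a smooth aspherical variety. Let $f\colon X\to Y$ be the complement of finitely many disjoint sections in $\dbA^1_Y$, and let $Z$ be a fiber. Then $X$ is aspherical, and $\pi(Z)\to\pi(X)$ is injective.
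\end{lem}
\begin{proof}
The sheaves $R^if_*k$ are constant, and their formation commutes with base change. For $X'=X\times_Y\tilde Y$, the Leray spectral sequence therefore gives $H^*(X',k)\cong H^*(Z,k)$. The group $\Pi=\pi(X')$ is the kernel of $\pi(X)\to\pi(Y)$. Since $H^2(\Pi,k)$ embeds in $H^2(X',k)=0$, it is a free pro-$p$ group. The map $\pi(Z)\to\Pi$ is bijective on $H^1$, so it is an isomorphism. Finally, $H^*(\Pi,k)\to H^*(X',k)$ is bijective in all degrees. As $\Pi$ is pro-$p$, the Hochschild--Serre spectral sequence shows that $\tilde X$ is acyclic.
\end{proof}

An \textbf{arrangement} over a field $E$ is the complement of finitely many $E$-hyperplanes in an affine space. By induction, the configuration space $\Conf_m$ of $m$ distinct points of $\dbA^1$ is aspherical. Also, every arrangement contains an aspherical one. To see this, project along the last coordinate. Remove from the base the images of the vertical hyperplanes and of the pairwise intersections of the others, and apply induction to the base.

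Fix $\sig\in\Aut(\bar F/F)$. Call a field $E$ with $F\subseteq E\subseteq F(p)$ \textbf{good} if $\sig$ is trivial on $E$ and fixes every path between $E$-points of $\dbA^1\setminus S$, for every finite $S\subseteq E$.

\begin{lem}\label{lines}
If $E$ is good, then $\sig$ fixes every path between $E$-points of every arrangement $X$ over $E$.
\end{lem}
\begin{proof}
Two $E$-points are joined by a fixed path on the line through them. So it suffices to show that $\pi(X,x)$, for $x\in X(E)$, is topologically generated by loops on $E$-lines through $x$. The Kummer classes of the equations of the hyperplanes form a basis of $H^1(X,k)$. Since $E$ is infinite, each hyperplane is met by an $E$-line through $x$ at a point lying on no other hyperplane. Taking residues, we see that a nonzero class remains nonzero on some such line. The assertion follows.
\end{proof}

\begin{prop}\label{faithful}
If $F$ is good, then $\sig$ is trivial on $F(p)$.
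\end{prop}
\begin{proof}
It is enough to show that if $E$ is good, then so is every extension $E'=E(\eta)$ of degree $p$ with $\eta^p\in E$. Lifting the paths from $1$ to $\eta^p$ in $\Gm$ to the cover $x\mapsto x^p$ shows that $\sig(\eta)=\eta$.

Consider the projective space over $E$ whose $\bar F$-points are the classes of nonzero $E$-linear maps $\lam\colon E'\to\bar F$. Its $E$-hyperplanes are $\{\lam(y)=0\}$, for $0\neq y\in E'$. Multiplication by $\eta$ induces an $E$-automorphism $s$ of order $p$. The fixed points of $s$ are the $p$ embeddings of $E'$ over $E$, and these lie on no $E$-hyperplane. Let $\iota$ be the point given by the inclusion. It is fixed by $\sig$.

Let $X$ run over the complements of finite $s$-stable sets of $E$-hyperplanes which include $\{\lam(1)=0\}$. These are arrangements in the affine space $\{\lam(1)=1\}$. Their inverse limit $X_\infty$ is also the limit of the aspherical arrangements in this space, so it is aspherical.

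Choose a path $q$ from an $E$-point of $X$ to $\iota$, and put $\delta=\sig(q)q\inv$. By Lemma \ref{lines}, $\delta$ depends neither on the $E$-point nor on $q$. Hence it defines an element of $\pi(X_\infty,\iota)$. Since $s$ commutes with $\sig$, replacing $q$ by $s(q)$ shows that $s(\delta)=\delta$.

We claim that $\delta=1$. Write $\tilde X_\infty$ as a limit of pointed finite Galois covers $X'$ of the various $X$, to which $s$ lifts fixing the base point. Let $C=\langle s\rangle$. The fixed set $X'^C$ is finite, and $C$ acts freely on its complement. Let $j$ be the inclusion of the image of this complement in $X'/C$. The relative equivariant cohomology of $(X',X'^C)$ is $H^*(X'/C,j_!k)$, which vanishes above degree $2(p-1)$. So $H^i_C(X',k)\cong H^i_C(X'^C,k)$ for $i>2p$. In the limit, the acyclicity of $\tilde X_\infty$ gives
\[
H^i(C,k)\cong H^i(C,k)\otimes H^0\bigl(\varprojlim X'^C,k\bigr).
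\]
Hence $\varprojlim X'^C$ is a single point. The deck transformation $\delta$ commutes with $s$, so it fixes this point. Therefore $\delta=1$.

Now let $y=(y_1,\ldots,y_m)\in\Conf_m(E')$. For small enough $X$, the rule $\lam\mapsto(\lam(y_i))$ is an $E$-morphism $X\to\Conf_m$ taking $\iota$ to $y$. By the claim, $y$ is joined to an $E$-point by a fixed path. By Lemma \ref{lines}, $\sig$ then fixes all paths between $E'$-points of $\Conf_m$. For $S\subseteq E'$ of cardinality $m$, the curve $\dbA^1\setminus S$ is a fiber of $\Conf_{m+1}\to\Conf_m$. So Lemma \ref{fibration} shows that $E'$ is good.
\end{proof}

\section{The filtration}

Let $H=\Aut(\bar F/M)$. Fix a generator of $\dbZ_p(1)$; it is invariant under $H$. Put
\[
\Lam=k[[T]],\qquad t=1+T,\qquad K=k((T)).
\]

\subsection*{A)\ Generators}
For $a\in F$ let $\vec a$ be the tangential base point given by the parameter $x-a$ \cite[\S15]{Del}. Thus fibers are taken in $\bigcup_n\bar F(((x-a)^{1/p^n}))$, where $H$ acts on the coefficients. We consider paths between these base points in the limit of the curves $\dbA^1\setminus S$, with $S\subseteq F$ finite. Let $\pi$ be the group of loops at $\vec0$. Let $g_a$ be the inertia generator at $\vec a$; it is fixed by $H$.

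Choose paths $p_a$ from $\vec0$ to $\vec a$, with $p_0=1$. The loops $\gamma_a=p_a\inv g_ap_a$, $a\in F$, form a basis of the free pro-$p$ group $\pi$. So $k[[\pi]]$ is the algebra of all formal series in the letters $e_a=\gamma_a-1$. Define the Fox derivatives by $g-1=\sum_a(\partial_ag)e_a$. Let $\nu\colon\pi\to\dbZ_p$ send $\gamma_0$ to $1$ and the other $\gamma_a$ to $0$.

For $\sig\in H$ write $\sig(p_a)=p_af_a$, where $f_a=f_a(\sig)\in\pi$. Then
\[
\sig(\gamma_a)=f_a\inv\gamma_af_a,\qquad
f_a(\sig\sig')=f_a(\sig)\,\sig(f_a(\sig')),\qquad \nu(f_a)=0.
\]
The last equality holds since $f_0=1$, and for $a\neq0$ the map $\sig\mapsto\nu(f_a(\sig))$ is the Kummer character of $a$.

\subsection*{B)\ A cocycle}
Consider the quiver with vertex set $\{*\}\sqcup F^\times$ and arrows
\[
e\colon*\to*,\qquad u_a\colon*\to a,\qquad v_a\colon a\to*\qquad(a\in F^\times).
\]
A composable string of arrows is a \textbf{monomial}; there is an empty one at each vertex. Its \textbf{degree} is the number of arrows. Let $\calA$ be the compact algebra of all formal $\Lam$-linear combinations of monomials. For $x\in\calA$, let $\ord x$ be the least degree of a monomial in $x$.

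We regard $k[[\pi]]$ as part of $\calA$ through $e_0=e$ and $e_a=v_au_a$. So $e_0$ has degree $1$, and the other letters have degree $2$. The action of $H$ on $k[[\pi]]$ extends to a continuous $\Lam$-linear action on $\calA$, with
\[
\sig(e)=e,\qquad\sig(u_a)=u_af_a,\qquad\sig(v_a)=f_a\inv v_a.
\]
Let $\alpha\colon k[[\pi]]\to\calA$ be the continuous linear extension of $g\mapsto t^{\nu(g)}g$. Put
\[
z(g)=\sum_{b\neq0}\alpha(\partial_bg)v_b,\qquad
C(\sig)=1+\sum_{a\neq0}u_az(f_a(\sig)).
\]
The map $z$ is the continuous crossed homomorphism, $z(gh)=z(g)+\alpha(g)z(h)$, with $z(\gamma_0)=0$ and $z(\gamma_b)=v_b$ for $b\neq0$.

\begin{lem}\label{cocycle}
The formula $\rho(\sig)x=\sig(x)C(\sig)$ defines an action of $H$ on $\calA$.
\end{lem}
\begin{proof}
First, $z(\sig g)=\sig(z(g))C(\sig)$. Indeed, both sides are crossed homomorphisms for $g\mapsto\alpha(\sig g)$. They vanish at $\gamma_0$, and for $a\neq0$,
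\[
z(f_a\inv\gamma_af_a)=f_a\inv\bigl(v_a+v_au_az(f_a)\bigr)=\sig(v_a)C(\sig).
\]
Consequently,
\begin{align*}
C(\sig\sig')&=C(\sig)+\sum_{a\neq0}u_af_a(\sig)\,z\bigl(\sig f_a(\sig')\bigr)\\
&=C(\sig)+\sig\bigl(C(\sig')-1\bigr)C(\sig)=\sig(C(\sig'))\,C(\sig).\qedhere
\end{align*}
\end{proof}

\subsection*{C)\ Two orders}
For $\sig\in H$ let
\[
w(\sig)=\min_a\ord(f_a-1),\qquad d(\sig)=\ord(C(\sig)-1).
\]

\begin{prop}\label{inequality}
If $w(\sig)$ is finite, then $d(\sig)<w(\sig)$.
\end{prop}
\begin{proof}
Write $w=w(\sig)$, and assume that $d(\sig)\geq w$. Let $h_a$ be the part of $f_a-1$ of degree $w$. Some $h_a$ is nonzero.

We first show that no word in $h_a$ ends with $e_0$. Since $\alpha(f_a)=f_a$, we have
\[
\alpha(\partial_0f_a)\,(T+te)=(f_a-1)-\sum_{b\neq0}\alpha(\partial_bf_a)v_bu_b.
\]
By our assumption $\ord\alpha(\partial_bf_a)\geq w-2$ for $b\neq0$. So the right side has order at least $w$. As $T$ is not a zero divisor, $\ord\alpha(\partial_0f_a)\geq w$. Setting $T=0$ gives $\ord\partial_0f_a\geq w$, as required.

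Next, $e_0$ does not occur in $h_a$ at all. Since $f_a$ is group-like, its leading part $h_a$ is primitive for the coproduct with primitive letters. Thus its coefficients sum to $0$ over the shuffles of any two nonempty words. Suppose that $h_a$ contains a word $xe_0y$, and choose one with $y$ as short as possible. Then $y$ is nonempty and does not involve $e_0$. One shuffle of $xe_0$ with $y$ is $xe_0y$. In all the others, fewer letters follow the last $e_0$, so they have coefficient $0$. This is a contradiction.

It follows that $w=2n$ is even. Moreover, every word in $f_a-1$ has at least $n$ letters, and $h_a$ is the sum of the terms with exactly $n$ letters. In particular $f_a\in\pi_{(n)}$, so $\sig$ is trivial on $\pi/\pi_{(n+1)}$. Let $q$ be a path from $\vec a$ to $\vec b$. The loop $q\inv\sig(q)$, moved to $\vec0$ along any path, has a class $h(a,b)$ in $\pi_{(n)}/\pi_{(n+1)}$ which is independent of all choices. This class is canonically a formal sum of words of length $n$ in the inertia classes $e_c$. Taking $q=p_bp_a\inv$ gives $h(a,b)=h_b-h_a$, which does not involve $e_0$.

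The translation $x\mapsto x-c$, for $c\in F$, commutes with $\sig$ and permutes our base points. It carries $h(a,b)$ to $h(a-c,b-c)$, and $e_c$ to $e_0$. So $h(a,b)$ involves no letter $e_c$. Thus $h_b=h(0,b)=0$ for all $b$, a contradiction.
\end{proof}

Put $H_d=\{\sig\in H\mid d(\sig)\geq d\}$. By Proposition \ref{inequality},
\begin{equation}\label{w>d}
w(\sig)>d\quad\text{for all }\sig\in H_d.
\end{equation}
For $\sig\in H_d$, let $c_\sig$ be the negative of the part of $C(\sig)$ of degree $d$.

\begin{prop}\label{filtration}
\begin{enumerate}
\item[(a)] The $H_d$ are the inverse images of closed subgroups $N_d$ of $N$, which form a $p$-filtration with trivial intersection.
\item[(b)] The map $\sig\mapsto c_\sig$ induces an injective homomorphism of restricted Lie algebras $\gr N\to\calA$.
\item[(c)] All coefficients of $c_\sig$ lie in $T\Lam$.
\end{enumerate}
\end{prop}
\begin{proof}
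Let $\sig\in H_d$. By (\ref{w>d}), $\rho(\sig)x=x-xc_\sig$ up to terms of degree greater than $d+\ord x$. Also $\rho(\sig)1=C(\sig)$ for every $\sig\in H$. So $H_d$ consists of the $\sig$ for which $\rho(\sig)-1$ raises orders by at least $d$. Such subgroups form a $p$-filtration, and they are closed. Passing to leading terms turns commutators and $p$th powers in the group into those of operators. Hence $\sig\mapsto c_\sig$ embeds $\gr H$ in $\calA$ as a restricted Lie algebra.

Each $H/H_d$ is pro-$p$, and $F(p)$ is the maximal $p$-extension of $M$. So $H_d$ contains $\Aut(\bar F/F(p))$. Conversely, if $\sig\in\bigcap_dH_d$, then all $f_a(\sig)$ are trivial by (\ref{w>d}). Then $\sig$ fixes all paths between our base points, so $F$ is good for $\sig$. By Proposition \ref{faithful}, $\sig$ is trivial on $F(p)$. This gives (a) and (b).

Modulo $T$ one has $C(\sig)-1=\sum_{a,b\neq0}u_a(\partial_bf_a)v_b$. This has order at least $w(\sig)>d$, which gives (c).
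\end{proof}

\section{Mellin transforms}

We use \'etale sheaves with coefficients in $k$, $\Lam$ and $K$. For $\Lam$ these are $T$-adic sheaves (see \cite[\S6]{BS}), and for $K$ one inverts $T$.

\subsection*{A)\ Sheaves}
Let $\calP$ be the category of perverse $k$-sheaves on $\Gm$ over $\bar F$ whose composition factors are among $k[1]$ and the skyscrapers $\delta_a$, $a\in F^\times$. We recall its standard description \cite{Bei}. An object $P$ amounts to:
\begin{enumerate}
\item[(1)] a local system on some $\Gm\setminus S$, $S\subseteq F^\times$ finite, with $p$-group monodromy, whose fiber at $\vec a$ we denote by $V_a$;
\item[(2)] finite-dimensional spaces $\Phi_a$, $a\in F^\times$, almost all zero, with maps $\can_a\colon V_a\to\Phi_a$ and $\var_a\colon\Phi_a\to V_a$ such that $\var_a\can_a=g_a-1$.
\end{enumerate}
Place $V_0$ at $*$ and $\Phi_a$ at $a$, and set
\[
e=\gamma_0-1,\qquad u_a=\can_ap_a,\qquad v_a=p_a\inv\var_a.
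\]
This identifies $\calP$ with the category of finite-dimensional nilpotent representations of our quiver. The semisimple objects are those on which all arrows vanish.

A \textbf{filtered object} is an object $P$ with a finite chain $P=P^0\supseteq P^1\supseteq\cdots\supseteq0$ having semisimple quotients. It has \textbf{width} at most $d$ if $P^{d+1}=0$. A monomial of degree $n$ raises the filtration by $n$.

We shall need the following test objects. Let $S$ be a finite set of vertices and $b\in S$. Let $P(b,S,n)$ be the representation spanned by the monomials of degree at most $n$ which start at $b$ and stay in $S$, filtered by degree. A formal sum of monomials of degree $n$ vanishes if it acts as $0$ on all the $P(b,S,n)$.

\subsection*{B)\ Coordinates}
Let $\calL$ be the local system of free $\Lam$-modules of rank one on $\Gm$ obtained from the Kummer tower by sending our generator of $\dbZ_p(1)$ to $t$. It is defined over $M$. So is the isomorphism $m^*\calL\cong\calL\boxtimes\calL$, where $m$ is the multiplication of $\Gm$. The \textbf{Mellin transform} of $P\in\calP$ is
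\[
\calM(P)=H^0(\Gm,P\otimes\calL)\otimes_\Lam K.
\]
The cohomology of $\calL$, with or without compact supports, is killed by $T$. By induction on the length of $P$, it follows that after inverting $T$ the cohomology of $P\otimes\calL$ is concentrated in degree $0$ and agrees with its compactly supported cohomology. Thus $\calM$ is exact, $\calM(k[1])=0$, and $\calM(\delta_a)=\calL_a\otimes K$.

An element $\mu\in\calM(P)$ is an extension $\mathcal E$ of the perverse sheaf $K[1]$ by $P\otimes\calL\otimes K$. Since $t\gamma_0-1$ is invertible on $V_0(P)\otimes K$, the element $1\in K$ has a unique $\gamma_0$-invariant lift $\tilde1\in V_0(\mathcal E)$. For a path $q$ from $\vec0$ to $\vec a$, where $a\neq0$, put
\[
\varphi_q(\mu)=\can_a(q\tilde1)\in\Phi_a(\mathcal E)=\Phi_a(P)\otimes\calL_a\otimes K.
\]
The maps $\varphi_{p_a}$ together give a natural map
\[
\varphi\colon\calM(P)\to\bigoplus_{a\neq0}\Phi_a(P)\otimes\calL_a\otimes K.
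\]
For $P=\delta_a$ it is the identity, up to a universal sign. By exactness it is an isomorphism for all $P$. We trivialize $\calL_a$ by means of $p_a$, so that $C(\sig)$ acts on the target.

The crossed homomorphism $g\mapsto(g-1)\tilde1$ vanishes at $\gamma_0$ and takes $\gamma_b$ to $v_b\varphi_{p_b}(\mu)$. So it equals $g\mapsto z(g)\varphi(\mu)$. Therefore $\varphi_{p_af_a}=\varphi_{p_a}+u_az(f_a)\varphi$, that is,
\begin{equation}\label{change}
(\varphi_{\sig(p_a)})_a=C(\sig)\,\varphi\qquad(\sig\in H).
\end{equation}

\subsection*{C)\ The action of $H_d$}
For $\sig\in H$ and $P\in\calP$, let $\sig_*P\in\calP$ be the conjugate sheaf. Transport of structure gives isomorphisms, all denoted by $\tau$, from $V_a(P)$, $\Phi_a(P)$ and $\calM(P)$ to the corresponding spaces of $\sig_*P$. They commute with $\can_a$ and $\var_a$, and satisfy $\tau q=\sig(q)\tau$ and $\tau\varphi_q=\varphi_{\sig(q)}\tau$.

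Now let $\sig\in H_d$, and let $P$ have width at most $d$. By (\ref{w>d}), the $f_a$ act trivially on $V_0(\sig_*P)$. So $\tau$ commutes with all paths. Hence there is a unique isomorphism $j_P\colon P\to\sig_*P$ which induces $\tau$ on all $V_a$ and $\Phi_a$. Define
\[
\sig_P=\calM(j_P)\inv\circ\tau\in\Aut_K\calM(P).
\]

\begin{lem}\label{action}
In the coordinates $\varphi$ one has $\sig_P=1+c_\sig$.
\end{lem}
\begin{proof}
By (\ref{change}) for $\sig_*P$ we have $\tau\varphi=C(\sig)\varphi\tau$. Applying $j_P\inv$ gives $\varphi=C(\sig)\varphi\sig_P$. On $P$ the element $C(\sig)$ acts as $1-c_\sig$, and $c_\sig^2$ acts as $0$.
\end{proof}

\section{Convolution}

\subsection*{A)\ A coproduct}
For $P,Q\in\calP$ put $P*Q={}^pH^0Rm_!(P\boxtimes Q)$. On simple objects,
\begin{gather*}
Rm_!(\delta_a\boxtimes\delta_b)=\delta_{ab},\qquad Rm_!(\delta_a\boxtimes k[1])=k[1],\\
Rm_!(k[1]\boxtimes k[1])=k[1]\oplus k.
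\end{gather*}
So for every subquotient $Z$ of $P\boxtimes Q$, the sheaves ${}^pH^iRm_!Z$ lie in $\calP$. For $i\neq0$ they have no skyscraper factors, so they are killed by $\calM$. Thus $Z\mapsto\calM({}^pH^0Rm_!Z)$ is exact, and the K\"unneth formula gives
\begin{equation}\label{Kunneth}
\calM(P*Q)\cong\calM(P)\otimes_K\calM(Q).
\end{equation}

If $P$ and $Q$ are filtered, we filter $P*Q$ by the images of ${}^pH^0Rm_!$ applied to $\sum_{i+j=n}P^i\boxtimes Q^j$. The $n$th quotient is a subquotient of $\bigoplus_{i+j=n}\gr^iP*\gr^jQ$, so it is semisimple. Hence $P*Q$ is a filtered object, of width at most the sum of the widths. Moreover, (\ref{Kunneth}) is an isomorphism of filtered spaces. On graded pieces it is given by $k$-linear isomorphisms
\[
\gr\Phi_c(P*Q)\cong\bigoplus_{ab=c}\gr\Phi_a(P)\otimes\gr\Phi_b(Q)
\]
and by the $\Lam$-linear isomorphisms $\calL_{ab}\cong\calL_a\otimes\calL_b$.

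Let $\bar K$ be an algebraic closure of $K$, and put $\omega(P)=\gr\calM(P)\otimes_K\bar K$. The nonzero vectors of the lines $\calL_a\otimes\bar K$ form an abelian group, which is an extension of $F^\times$ by the divisible group $\bar K^\times$. So we can choose bases of these lines which are multiplicative in $a$. Using them we identify
\[
\omega(P)=\bigoplus_{a\neq0}\gr\Phi_a(P)\otimes\bar K.
\]
Let $\calB_d$ be the space of formal $\bar K$-linear combinations of the monomials of degree $d$ with both ends in $F^\times$. The algebra $\calB=\bigoplus_d\calB_d$ acts on $\omega(P)$. The change from the bases of $\calL_a$ used in \S5 to the multiplicative ones conjugates $\calB$ by a fixed unit of $\calB_0$. Let $c'_\sig$ be the resulting conjugate of $c_\sig$.

The sheaf $\delta_c*P$ is the translate of $P$ by $c\in F^\times$. On graded pieces, each $p_a$ is the canonical identification between the fibers of a constant sheaf. So the identification $\omega(P)=\omega(\delta_c*P)$ carries the operator $u_ae^nv_b$ to $u_{ca}e^nv_{cb}$. Let $\calW\subseteq\calB$ be the subalgebra of elements invariant under all these substitutions. It is the algebra of \S2A on the letters
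\[
y_{x,n}=\sum_{b\in F^\times}u_{xb}e^nv_b\qquad(x\in F^\times,\ n\geq0),
\]
where $y_{x,n}$ has degree $n+2$.

\begin{lem}\label{coproduct}
There is a coproduct $\Delta$ on $\calW$ such that $x\in\calW$ acts on $\omega(P*Q)=\omega(P)\otimes\omega(Q)$ as $\Delta x$, for all filtered objects $P,Q$.
\end{lem}
\begin{proof}
Let $x\in\calW_d$. Its action on $\omega(P)\otimes\omega(Q)$ has degree $d$. It is natural in $P$ and $Q$, and is unchanged when a filtration is shifted. Every vector of $\Phi_b(P^i)$ is the image of the empty monomial under some morphism $P(b,S,n)\to P$ which shifts the filtration by $i$. So the action is determined by its values on the products of two empty monomials in test objects. These values are compatible as $S$ and $n$ grow. They define the unique $\Delta x\in(\calB\hatt\calB)_d$ which gives the action.

By uniqueness, $\Delta$ is an algebra homomorphism. Each coefficient of $\Delta x$ is a matrix entry of $x$ on a single object, so it involves only finitely many coefficients of $x$. Thus $\Delta$ is continuous. The canonical isomorphisms
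\[
(\delta_c*P)*Q\cong\delta_c*(P*Q)\cong P*(\delta_c*Q)
\]
are compatible with (\ref{Kunneth}). They show that $\Delta x$ is invariant in each factor separately, so $\Delta x\in\calW\hatt\calW$. Taking $Q=\delta_c$ shows that its part of bidegree $(d,0)$ is $x\otimes1$. Likewise, its part of bidegree $(0,d)$ is $1\otimes x$.
\end{proof}

\subsection*{B)\ The leading terms are primitive}

\begin{prop}\label{primitive}
For $\sig\in H_d$, the element $c'_\sig$ lies in $\calW$ and is primitive.
\end{prop}
\begin{proof}
Let $P,Q$ have widths at most $d_1,d_2$, where $d_1+d_2=d$. Put $R=P*Q$. We have two isomorphisms $R\to\sig_*R$, namely $j_R$ and $j_P*j_Q$. Let $\epsilon=j_R\inv\circ(j_P*j_Q)$, which is an automorphism of the $k$-sheaf $R$. Since (\ref{Kunneth}) commutes with transport of structure,
\[
\sig_R=\calM(\epsilon)\circ(\sig_P\otimes\sig_Q).
\]
By Lemma \ref{action}, both $\sig_R-1$ and $\sig_P\otimes\sig_Q-1$ raise the filtration by $d$. Hence so does $\calM(\epsilon)-1$. As maps $\gr^0\calM(R)\to\gr^d\calM(R)$,
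\[
\calM(\epsilon)-1=c_\sig-(c_\sig\otimes1+1\otimes c_\sig).
\]
Express both sides using $k$-bases of the spaces $\gr\Phi_a(R)$ and $\Lam$-bases of the $\calL_a$. The left side is $\bigoplus_a(\Phi_a(\epsilon)-1)\otimes1$, so its entries lie in $k$. By Proposition \ref{filtration}(c), the entries of the right side lie in $T\Lam$. Therefore both sides vanish.

Thus $c'_\sig$ acts on $\omega(P*Q)$ as $c'_\sig\otimes1+1\otimes c'_\sig$. With $P=\delta_c$ and $Q$ running over the test objects of width $d$, this says that $c'_\sig\in\calW$. With $P$ and $Q$ both running over test objects, it says that $\Delta c'_\sig$ and $c'_\sig\otimes1+1\otimes c'_\sig$ agree in every bidegree $(d_1,d_2)$.
\end{proof}

\section{Linear independence}

In this section we assume that there is a prime $\ell\neq p$ such that
\begin{equation}\label{hypothesis}
X^\ell-a\text{ splits into linear factors over }F\text{ for every }a\in F.
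\end{equation}
We allow $\ell$ to be the characteristic of $F$. Let $\theta$ be the continuous automorphism of $K$ with $\theta(t)=t^\ell$.

\begin{lem}\label{fixed field}
The fixed field of $\theta$ is $k$.
\end{lem}
\begin{proof}
Otherwise $\theta$ fixes some nonzero $\lam\in T\Lam$, and therefore the subfield $k((\lam))$. As $K$ is finite over this subfield, $\theta$ has finite order. But $\ell$ has infinite order in $\dbZ_p^\times$.
\end{proof}

\begin{lem}\label{twist}
Let $\sig_1,\ldots,\sig_n\in H_d$ and $\lam_1,\ldots,\lam_n\in K$. If $\sum_i\lam_ic_{\sig_i}=0$, then $\sum_i\theta(\lam_i)c_{\sig_i}=0$.
\end{lem}
\begin{proof}
The map $[\ell]\colon x\mapsto x^\ell$ of $\Gm$ is either finite \'etale or a universal homeomorphism. By (\ref{hypothesis}), $[\ell]^*$ is an exact functor from $\calP$ to itself which preserves semisimple objects. Let $P$ have width at most $d$. Then so does $P'=[\ell]^*P$.

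One has $[\ell]^*\calL=\calL\otimes_{\Lam,\theta}\Lam$. Pullback therefore gives a map $r\colon\calM(P)\to\calM(P')$ with $r(\theta(\lam)\mu)=\lam\,r(\mu)$. It commutes with $\tau$. It is injective: in the \'etale case use the trace, as $\ell\neq p$, and in the other case it is bijective.

We claim that $[\ell]^*j_P=j_{P'}$ for $\sig\in H_d$. For $y\in F$, the parameter $x-y^\ell$ pulls back to $c(x-y)^m(1+\cdots)$, where $m\geq1$, $c\in F^\times$, and the last factor is a polynomial in $x-y$ over $F$. This element has a compatible system of $p$-power roots whose coefficients lie in $M$. Such a system identifies $V_y(P')$ with $V_{y^\ell}(P)$, and $\Phi_y(P')$ with $\Phi_{y^\ell}(P)$, compatibly with $\tau$. So $[\ell]^*j_P$ has the property which defines $j_{P'}$.

It follows that $r\sig_P=\sig_{P'}r$. By Lemma \ref{action},
\[
r\circ\sum_i\theta(\lam_i)c_{\sig_i}=\Bigl(\sum_i\lam_ic_{\sig_i}\Bigr)\circ r=0.
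\]
So $\sum_i\theta(\lam_i)c_{\sig_i}$ acts as $0$ on every object of width at most $d$, and hence is $0$.
\end{proof}

\begin{prop}\label{independence}
The map $(\gr N)\otimes_k\bar K\to\calW$ induced by $\sig\mapsto c'_\sig$ is injective.
\end{prop}
\begin{proof}
Let $\sig_1,\ldots,\sig_n\in H_d$ have $k$-linearly independent classes in $\gr_dN$. The linear relations among the $c_{\sig_i}$ form a subspace of $K^n$. By Lemma \ref{twist}, $\theta$ maps this subspace into itself, and so onto itself. Its basis in reduced echelon form is therefore fixed by $\theta$. By Lemma \ref{fixed field}, this basis lies in $k^n$. By Proposition \ref{filtration}(b), it is empty. So the $c_{\sig_i}$ are linearly independent over $K$, and hence over $\bar K$. The same holds for their conjugates $c'_{\sig_i}$.
\end{proof}

\section{The main results}

We give $N$ the filtration of Proposition \ref{filtration}.

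\begin{thm}\label{all fields}
For every field $F$ containing a primitive $p$th root of unity, $\gr N$ embeds over $\dbF_p$ in a free restricted Lie algebra over the algebraic closure of $\dbF_p((T))$.
\end{thm}
\begin{proof}
The primitive elements of $\calW$ form a restricted Lie algebra over $\bar K$, which is free by Lemmas \ref{primitives} and \ref{Tor criterion}. Now apply Propositions \ref{filtration}(b) and \ref{primitive}.
\end{proof}

\begin{thm}\label{free}
Assume (\ref{hypothesis}). Let $S$ be a closed subgroup of $N$, filtered by the subgroups $S\cap N_d$. Then $\gr S$ is a free restricted Lie algebra over $\dbF_p$. Consequently, the conclusions of Proposition \ref{groups} hold for $S$.
\end{thm}
\begin{proof}
We have $\gr S\subseteq\gr N$. By Propositions \ref{primitive} and \ref{independence}, $\grh=(\gr S)\otimes_k\bar K$ is a restricted Lie subalgebra of the primitive elements of $\calW$. Lemma \ref{primitives} gives
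\[
\Tor_2^{u(\gr S)}(k,k)\otimes_k\bar K=\Tor_2^{u(\grh)}(\bar K,\bar K)=0.
\]
By Lemma \ref{Tor criterion}, $\gr S$ is free.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\ell$ be the characteristic of $F$. Since $F$ contains a primitive $p$th root of unity, $\ell\neq p$. Replacing $F$ by its perfect closure changes neither $G$ nor $N$, and makes (\ref{hypothesis}) true. So (a) and (b) follow from Theorem \ref{free} with $S=N$. If $F^\times/(F^\times)^p$ is countable, then $G$ is countably based, by Kummer theory. Hence so is $N$, and (c) follows as well.
\end{proof}

\begin{cor}
Let $F$ be the function field of a variety over a countable algebraically closed field of characteristic $\ell\neq0,p$. Then the closed commutator subgroup of $\Gal(F(p)/F)$, and each of its closed subgroups, is abstractly isomorphic to a free pro-$p$ group.
\end{cor}
\begin{proof}
Here $N$ is the closed commutator subgroup, and it is countably based. Apply Theorem \ref{free} to the perfect closure of $F$.
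\end{proof}

For some subgroups we obtain the topological statement.

\begin{cor}
Suppose that $F$ has positive characteristic or satisfies (\ref{hypothesis}), and filter $N$ as in the proof of the Main Theorem or as in Theorem \ref{free}, respectively. Let $S$ be a closed subgroup of $N$ in which all $S\cap N_d$ are open. Then $S$ is a free pro-$p$ group. This applies to every finitely generated closed subgroup of $N$.
\end{cor}
\begin{proof}
The first assertion follows from Theorem \ref{free} and Proposition \ref{groups}(b). If $S$ is finitely generated, then $S/(S\cap N_d)$ is a finitely generated nilpotent pro-$p$ group of finite exponent, so it is finite.
\end{proof}

\begin{rem}\label{gap}
The graded pieces $\gr_dN$ are compact, and in general infinite. Theorem \ref{free} excludes every nontrivial relation in $\gr N$ which is a finite sum of brackets and $p$th powers. A defining relation of the pro-$p$ group $N$, however, could have a convergent infinite sum as its leading term. Proposition \ref{independence} and Lemma \ref{primitives} deal with finitely many elements at a time, and do not exclude such a relation. Doing so would prove the Bogomolov--Positselski conjecture in positive characteristic. In characteristic $0$ one would also need a substitute for \S7, the only place where (\ref{hypothesis}) enters the argument.
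\end{rem}

\end{document}
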